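\documentclass[reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{\bfseries Tor-groups of the stable cohomology of the mapping class groups in the exterior powers of the unit tangent bundle homology}
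\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stable cohomology of the mapping class groups with coefficients in the $d$th exterior power of the first rational homology of the unit tangent bundle is a module over the algebra of Mumford--Morita--Miller classes. Kawazumi and Souli\'e computed its $\Tor$-groups for $d\leq5$. We give explicit formulas for these groups in terms of Gaussian binomial coefficients and the $q$-Klyachko algebra. For every $d$, they determine the minimal numbers of generators and relations of the torsion part, and its socle. They determine all the $\Tor$-groups for $d\leq 11$, and for every $d$ in a set of multidegrees of density one. In the remaining cases they give an upper bound, which is not always attained for $d=12$.
\end{abstract}

\section*{Introduction}

Let $\Gamma_{g,1}$ be the mapping class group of a compact oriented surface of genus $g$ with one boundary circle. We write $H_\bQ$ and $\tilde H_\bQ$ for the first rational homology of the surface and of its unit tangent bundle. By Madsen and Weiss \cite{MW}, the stable rational cohomology of $\Gamma_{g,1}$ is $A=\Sym_\bQ(\cE)$, where $\cE$ has as basis the Mumford--Morita--Miller classes $e_1,e_2,\dots$. This paper concerns the $A$-module $H^*_\st(\Lambda^d\tilde H_\bQ)$ and its $\Tor$-groups, which we write $H_j(A;-)=\Tor^A_j(\bQ,-)$.

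\paragraph*{Previous computations.}
The module splits as $K_d\oplus C_d$, where $K_d$ lies in the degrees congruent to $d$ modulo $2$ and $C_d$ in the others. The summand $K_d$ is torsion-free and $C_d$ is torsion. Kawazumi and Souli\'e treated $d=1$ in \cite{KS1}. In \cite{KS2} they proved that no $\Tor$-group vanishes when $d\geq3$, and they computed these groups for $d\leq5$, one power at a time. They also reduced the $\Tor$-groups of $K_d$ to those of $C_d$; see \eqref{eq:K} below. We therefore state most results for $C_d$.

\paragraph*{Types and generating functions.}
A \emph{type} is a finitely supported sequence $a=(a_n)_{n\geq2}$ in $\bN$. Put $|a|=\sum na_n$ and $\ell(a)=\sum a_n$. Let $a_{<n}$ and $a_{\geq n}$ be the truncations of $a$, and let $\ve_n$ be the $n$th unit sequence. All the modules above are graded by types, with $e_{n-1}$ of type $\ve_n$; see \S\ref{ss:model}. We want to compute
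$$\beta_j(a)=\dim H_j(A;C_d)(a).$$
The type $a$ contributes in cohomological degree $2|a|-2\ell(a)-d+1$.

Let $[k]=(q^k-q^{-k})/(q-q^{-1})$, and put
$$G(a)=\prod_n\frac{[n+a_n]!}{[n]!\,[a_n]!},\qquad \bar G(a)=\prod_n\frac{[n-1+a_n]!}{[n-1]!\,[a_n]!}.$$
The \emph{$q$-Klyachko algebra} is the commutative $\bQ(q)$-algebra with generators $u_i$, $i\in\mathbb Z$, and relations $[2]u_i^2=u_iu_{i-1}+u_iu_{i+1}$. The squarefree monomials $u_P=\prod_{p\in P}u_p$ form a basis of it \cite[Prop.~3.9]{NT1}. (To pass from the conventions of that paper, replace $q$ by $q^2$ and $u_i$ by $q^iu_i$.) Define $w_P(a)$ and $E(a)$ by
\begin{gather*}
\prod_n\frac{u_nu_{n+1}\cdots u_{n+a_n-1}}{[a_n]!}=\sum_Pw_P(a)\,u_P,\\
E(a)=\sum_{P=\{p_1<\dots<p_r\}\subset\bN}w_P(a)\sum_{i=1}^r t^{\,p_i-i+1}\prod_{k<i}[p_k]\prod_{k>i}[p_k+1].
\end{gather*}
For $f=\sum_ct^cf_c(q)$, let $\langle f\rangle_m$ be the sum over $c\geq m+2$ of the coefficient of $q^{c-m-2}$ in $(1-q^{-2})f_c$. For a fixed $d\geq1$ and $2\leq n\leq\infty$, we set
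\begin{align*}
\gamma_n(a)&=\big\langle t^{-\ell(a_{<n})}\bar G(a_{<n})\,G(a_{\geq n})\big\rangle_{|a|-2d},\\
\rho_n(a)&=\big\langle E(a_{<n})\,G(a_{\geq n})\big\rangle_{|a|-2d},\\
\theta_n(a)&=\rho_{n+1}(a)-\rho_n(a)+\rho_n(a-\ve_n)-\gamma_2(a-\ve_n)\qquad(n<\infty).
\end{align*}
These numbers are zero by convention on sequences with a negative entry.

\paragraph*{$\Tor$-groups: general results.}
The first theorem describes both ends of the minimal resolution of $C_d$ over $\bQ[e_1,\dots,e_{d-2}]$. The other classes $e_i$ act trivially on $C_d$.

\begin{athm}[Corollaries \ref{co:first} and \ref{co:socle}]\label{A}
For every $d\geq1$ and every type $a$,
$$\beta_0(a)=\gamma_\infty(a),\qquad \beta_1(a)=\gamma_\infty(a)+\rho_\infty(a)-\gamma_2(a).$$
For $d\geq4$, a class of $C_d$ killed by $e_1$ and $e_2$ is killed by every $e_i$. The space of such classes of type $a$ has dimension $\theta_3(a+\ve_2+\ve_3)$.
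\end{athm}

Put $\delta_a(n)=n-\ell(a_{<n})$. We call $a$ \emph{shallow} if there is no pair $b<b'$ in its support with $\delta_a(b)\geq3$ and $\delta_a(b')\leq\delta_a(b)-3$. For instance, $a$ is shallow if its support is an interval starting at $2$, or if all $a_n\leq1$.

\begin{athm}[Theorem \ref{th:shallow}, Proposition \ref{pr:density}]\label{B}
For every $d\geq1$, $j\geq2$ and every type $a$,
\begin{equation}\tag{$*$}\label{eq:main}
\beta_j(a)\ \leq\ \sum_{|J|=j-2}\ \sum_{2\leq n<\min J}\theta_n(a-\ve_J),
\end{equation}
where $J$ runs over subsets of $\{2,3,\dots\}$. Equality holds if $a$ is shallow. The proportion of shallow types among those with $|a|=N$ tends to $1$ as $N\to\infty$.
\end{athm}

\paragraph*{$\Tor$-groups: computations for $d\leq11$.}
The numbers $\theta_n(a)$ are the graded dimensions of a vector space $T_n$, defined in \S\ref{ss:ideal}. Let $\cE_{\geq n}$ be the span of the $e_i$ with $i\geq n$.

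\begin{athm}[Theorem \ref{th:eleven}, Propositions \ref{pr:twelve} and \ref{pr:six}]\label{C}
For $d\leq11$, equality holds in \eqref{eq:main} for all types. That is, for $j\geq2$,
$$H_j(A;C_d)\cong\bigoplus_{n\geq3}T_n\otimes\Lambda^{j-2}\cE_{\geq n}.$$
This fails for $d=12$. In the first new case $d=6$, we obtain for $j\geq1$
$$H_j(A;H^*_\st(\Lambda^6\tilde H_\bQ))\cong\bigoplus_{i=0}^6(\Lambda^{j+2-i}\cE_{\geq5})^{\oplus k_i},\qquad(k_0,\dots,k_6)=(5,25,49,58,53,33,9).$$
\end{athm}

\paragraph*{Methods and related work.}
The derivation that controls the problem in \cite{KS2} is the raising operator on the coefficients of binary forms. Its link with covariants is classical \cite{Olver}, and the numbers $\gamma_n$ are Cayley--Sylvester counts. The new step is to find the Jordan type of this operator on the ideal generated by the $e_i$, which is not an $\mathfrak{sl}_2$-module.

For this we use direct images of line bundles from products of projective spaces, a construction of Eisenbud and Schreyer \cite[\S6]{ES}. We show that these bundles satisfy the relations of the $q$-Klyachko algebra of Nadeau and Tewari \cite{NT1}. The $w_P(a)$ are closely related to the remixed Eulerian numbers of \cite{NT2}, which deform Postnikov's mixed Eulerian numbers \cite{Pos}. Equality in \eqref{eq:main} is a weak form of the proper sequence condition of Herzog, Simis and Vasconcelos \cite{HSV}.

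\paragraph*{Perspectives.}
We do not obtain all the $\Tor$-groups for all $d$. When $d\geq12$, $j\geq2$ and $a$ is not shallow, we have in general only the bound \eqref{eq:main}. A complete answer would follow from the Jordan types of the modules $Z_j$ of \S\ref{ss:koszul} for $j\geq2$.

\paragraph*{Outline.}
In \S\ref{s:1} we recall the algebraic model and reduce the problem to Jordan types. Theorems \ref{A} and \ref{B} are proved in \S\ref{s:2}, and Theorem \ref{C} in \S\ref{s:3}.

\paragraph*{Conventions and notations.}
The ground field is $\bQ$. We write $V_k$ for the irreducible $\mathrm{SL}_2$-module of dimension $k+1$, with $V_k=0$ for $k<0$. The multiplicity of $V_k$ in $U$ is $[U:V_k]$, taken to be $0$ for $k<0$. For a finite set $J$ of integers, $\Sigma J$ is its sum and $\ve_J=\sum_{n\in J}\ve_n$. We put $\min\emptyset=\infty$. The part of type $a$ of a module $M$ is $M(a)$.

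\section{Background and recollections}\label{s:1}

\subsection{A model for the stable cohomology}\label{ss:model}

Let $R=\bQ[x_{n,k}\,;\,n\geq2,\ 0\leq k\leq n]$, and write $x_n=x_{n,0}$. Let $D$ be the derivation with $Dx_{n,k}=x_{n,k-1}$ for $k\geq1$ and $Dx_n=0$. Grade $R$ by giving $x_{n,k}$ the \emph{power} $k$, and let $R_d$ be the part of power $d$. Our only topological input is the following result, which builds on \cite{Kaw}.

\begin{thm}[{\cite[\S3.1--3.2]{KS2}}]
There is an algebra isomorphism $R\cong\bigoplus_dH^*_\st(\Lambda^dH_\bQ)$ which sends $x_{n,k}$ to a class in $H_\st^{2n-2-k}(\Lambda^kH_\bQ)$ and $x_n$ to $e_{n-1}$. For $d\geq1$ there is an exact sequence of $A$-modules
\begin{equation}\label{eq:four}
0\to K_d\to R_d\xrightarrow{D}R_{d-1}\to C_d\to0,
\end{equation}
in which $D$ raises the cohomological degree by one.
\end{thm}

We give $x_{n,k}$ the type $\ve_n$ and the \emph{weight} $n-2k$. Then $D$ is the raising operator of an $\mathrm{SL}_2$-action for which $R(a)=\bigotimes_n\Sym^{a_n}V_n$. This module has character $G(a)$. In type $a$, the power $d$ corresponds to the weight $|a|-2d$.

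Up to scalars, the $x_{n,k}$ are the coefficients of a generic binary form $f_n=x_nX^n+\cdots$ of degree $n$. By Roberts' theorem, an element of weight $k$ killed by $D$ is the coefficient of $X^k$ in a unique covariant of order $k$ of these forms \cite{Olver}.

\subsection{Graded $\bQ[D]$-modules}

Consider finite-dimensional $\mathbb Z$-graded spaces $M$ with an operator $D$ of degree $2$. We put $M\langle c\rangle_m=M_{m-c}$. By the Jordan normal form, $M\cong\bigoplus_cU_c\langle c\rangle$ for $\mathrm{SL}_2$-modules $U_c$, unique up to isomorphism. The integers $c$ with $U_c\neq0$ are the \emph{centres} of $M$. We encode the Jordan type by
$$\chi(M)=\sum_ct^c\ch U_c.$$
For an $\mathrm{SL}_2$-module $U$ we have $\chi(U\otimes M)=\ch(U)\chi(M)$.

Let $H^0_m(M)$ and $H^1_m(M)$ be the kernel and cokernel of $D\colon M_m\to M_{m+2}$, and let $h^0_m$, $h^1_m$ be their dimensions. A short exact sequence of modules gives a six-term exact sequence of these groups. Looking at one Jordan block, we find
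\begin{equation}\label{eq:h}
h^0_m(U\langle c\rangle)=[U:V_{m-c}],\qquad h^1_m(U\langle c\rangle)=[U:V_{c-m-2}].
\end{equation}
In particular $h^1_m(M)=\langle\chi(M)\rangle_m$.

\begin{lem}\label{le:split}
An exact sequence $0\to M'\to M\to U\langle c\rangle\to0$, with $U$ an $\mathrm{SL}_2$-module, splits if all the centres of $M'$ are at most $c$.
\end{lem}
\begin{proof}
The module $V_k\langle c\rangle$ has one generator, of degree $c-k$, and the single relation $D^{k+1}=0$. The hypothesis makes $D^{k+1}\colon M'_{c-k}\to M'_{c+k+2}$ onto. So any lift of the generator can be corrected to satisfy the relation.
\end{proof}

For $2\leq b\leq\infty$, let $\fa_b\subset R$ be the $D$-stable ideal generated by the $x_n$ with $n<b$. Put
$$W_b(a)=\bigotimes_{n<b}\Sym^{a_n}V_{n-1}\otimes\bigotimes_{n\geq b}\Sym^{a_n}V_n.$$
Since $V_n/\bQ x_n\cong V_{n-1}\langle-1\rangle$, we have
\begin{equation}\label{eq:pieces}
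(R/\fa_b)(a)\cong W_b(a)\langle-\ell(a_{<b})\rangle,\qquad(\fa_{b+1}/\fa_b)(a)\cong W_b(a-\ve_b)\langle\delta_a(b)\rangle.
\end{equation}
The second module is zero if $a_b=0$. As $H^1_m$ is right exact, it follows that
\begin{equation}\label{eq:gamma}
\dim(C_d/(x_2,\dots,x_{b-1})C_d)(a)=[W_b(a):V_{2d-2-|a|-\ell(a_{<b})}]=\gamma_b(a).
\end{equation}

In particular $C_d(a)\neq0$ forces $|a|\leq2d-2$. If moreover $a_n>0$, the Clebsch--Gordan rule gives $2d-2-|a|\geq2n-|a|$, that is $n\leq d-1$. So $C_d$ is finite-dimensional and its types are supported in $[2,d-1]$. We recover the fact, proved in \cite[\S3.3]{KS2}, that $x_n$ kills $C_d$ for $n\geq d$.

\subsection{Koszul complexes}\label{ss:koszul}

Let $\bK=R\otimes\Lambda(\xi_2,\xi_3,\dots)$ be the Koszul complex with $\partial\xi_n=x_n$. We give $\xi_n$ the type $\ve_n$ and the weight $n$, and put $D\xi_n=0$. Let $Z_0=R/\fa_\infty$, and $Z_j=\partial\bK_j\subset\bK_{j-1}$ for $j\geq1$. The complex $\bK$ resolves $Z_0$, so $Z_j=\operatorname{coker}(\bK_{j+1}\to\bK_j)$ for all $j\geq0$. Put $m=|a|-2d$ and $z_j(a)=h^1_m(Z_j(a))$.

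\begin{lem}\label{le:betti}
We have $\beta_0(a)=z_0(a)$ and, for $j\geq1$,
$$\beta_j(a)=z_j(a)+z_{j-1}(a)-\sum_{|J|=j-1}\gamma_2(a-\ve_J).$$
\end{lem}
\begin{proof}
The complex $H^1_m(\bK(a))$ is the part of type $a$ of the Koszul complex of $C_d$. Its $j$th term has dimension $\sum_{|J|=j}\gamma_2(a-\ve_J)$. By right exactness, $z_j(a)$ is this dimension minus the rank of the incoming differential. The formulas follow.
\end{proof}

The two middle terms of \eqref{eq:four} are free over $A$. As in \cite[\S3.3]{KS2}, we deduce that $H_j(A;K_d)\cong H_{j+2}(A;C_d)$ for $j\geq1$, and that there is an exact sequence
$$0\to H_2(A;C_d)(a)\to H_0(A;K_d)(a)\to H^0_m(Z_0(a))\to H_1(A;C_d)(a)\to0.$$
With \eqref{eq:h} and \eqref{eq:pieces}, this gives
\begin{equation}\label{eq:K}
\dim H_j(A;K_d)(a)=\begin{cases}\beta_{j+2}(a)&\text{if }j\geq1,\\ \beta_2(a)-\beta_1(a)+[W_\infty(a):V_{|a|+\ell(a)-2d}]&\text{if }j=0.\end{cases}
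\end{equation}

\section{$\Tor$-groups: general theory}\label{s:2}

\subsection{The ideal of the Mumford--Morita--Miller classes}\label{ss:ideal}

View $\bP^r$ as the space of effective divisors of degree $r$ on $\bP^1$. Addition of divisors is a finite flat map $\pi\colon\bP^r\times\bP^s\to\bP^{r+s}$, with $\pi^*\cO(1)=\cO(1,1)$. For $\mathrm{SL}_2$-equivariant vector bundles on $\bP^r$ and $\bP^s$, put $F*F'=\pi_*(F\boxtimes F')$. This product is associative and commutative up to isomorphism. Let $L_{p,k}=\cO_{\bP^k}(p)$.

\begin{lem}\label{le:conv}
For $k\geq1$ and $p\leq i\leq p+k$, there is an equivariant isomorphism
$$L_{p,k}*L_{i,1}\cong(V_{i-p}\otimes L_{p,k+1})\oplus(V_{p+k-1-i}\otimes L_{p-1,k+1}).$$
\end{lem}
\begin{proof}
The map $(\pi,\mathrm{pr}_2)$ embeds $\bP^k\times\bP^1$ in $\bP^{k+1}\times\bP^1$ as the universal divisor, which has bidegree $(1,k+1)$. The bundle $\cO(p,i)$ is the restriction of $\cO(p,i-p)$. It is therefore resolved by $\cO(p-1,i-p-k-1)\to\cO(p,i-p)$. Pushing forward to $\bP^{k+1}$ gives
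$$0\to V_{i-p}\otimes\cO(p)\to\pi_*\cO(p,i)\to V_{p+k-1-i}\otimes\cO(p-1)\to0.$$
This splits since $H^1(\bP^{k+1},\cO(1))=0$. It splits equivariantly since $\mathrm{SL}_2$ is reductive.
\end{proof}

Take the Grothendieck ring of these bundles with respect to direct sums, and extend scalars from the representation ring of $\mathrm{SL}_2$ to $\bQ(q)$ by the character. Call the result $\mathcal G$. Lemma \ref{le:conv} with $k=1$ gives
$$L_{i,1}^2=L_{i,2}+L_{i-1,2},\qquad L_{i,1}L_{i+1,1}=[2]L_{i,2}.$$
Hence $u_i\mapsto L_{i,1}$ defines a homomorphism from the $q$-Klyachko algebra to $\mathcal G$. By the case $i=p+k$ of the lemma and induction, it sends $u_pu_{p+1}\cdots u_{p+k-1}$ to $[k]!\,L_{p,k}$. So in $\mathcal G$ we have
\begin{equation}\label{eq:G}
\prod_nL_{n,a_n}=\sum_Pw_P(a)\prod_{p\in P}L_{p,1}.
\end{equation}

\begin{thm}\label{th:jordan}
For every type $a$, we have $\chi(\fa_\infty(a))=E(a)$.
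\end{thm}
\begin{proof}
Both sides vanish for $a=0$, so assume $a\neq0$. Identify $V_n$ with $H^0(\bP^1,\cO(n))^*$, so that its highest weight vector $x_n$ is evaluation at a point $o$. Let $Y\subset\bP^r$ be the hyperplane of divisors containing $o$. It is stable under the Borel subgroup fixing $o$. For an equivariant bundle $F$ on $\bP^r$, let
$$\Phi(F)\subset H^0(F)^*\quad\text{be the annihilator of }H^0(F(-Y)).$$
This is a graded $\bQ[D]$-module. The functor $\Phi$ is additive, and $\Phi(U\otimes F)\cong U\otimes\Phi(F)$ for an $\mathrm{SL}_2$-module $U$. Hence $\chi\circ\Phi$ extends to a $\bQ(q)$-linear map on $\mathcal G$.

For $n\geq0$, sections of $L_{n,k}$ are symmetric sections of $\cO(n,\dots,n)$ on $(\bP^1)^k$. Thus $H^0(L_{n,k})^*=\Sym^kV_n$ and $\Phi(L_{n,k})=x_n\Sym^{k-1}V_n$. Under addition of divisors, $Y$ pulls back to the reduced union of the corresponding hyperplanes of the factors. Therefore, if all $n_i\geq0$,
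$$\Phi(L_{n_1,k_1}*\dots*L_{n_s,k_s})\subset\bigotimes_i\Sym^{k_i}V_{n_i}$$
is the subspace spanned by the multiples of $x_{n_1},\dots,x_{n_s}$. In particular, $\Phi$ sends the left-hand side of \eqref{eq:G} to $\fa_\infty(a)$.

Now let $P=\{p_1<\dots<p_r\}$ and $F=L_{p_1,1}*\dots*L_{p_r,1}$. If $p_1<0$, then $H^0(F)=0$ and $\Phi(F)=0$. Otherwise, filter $\Phi(F)$ by the spans of the multiples of $x_{p_1},\dots,x_{p_i}$. As in \eqref{eq:pieces}, the $i$th quotient is
$$\Big(\bigotimes_{k<i}V_{p_k-1}\otimes\bigotimes_{k>i}V_{p_k}\Big)\langle p_i-i+1\rangle.$$
The $p_i$ are distinct, so the integers $p_i-i+1$ are non-decreasing. By Lemma \ref{le:split} the filtration splits. So $\chi(\Phi(F))$ is the inner sum in the definition of $E(a)$. Applying $\chi\circ\Phi$ to \eqref{eq:G} completes the proof.
\end{proof}

Since $\fa_n(a)=\fa_\infty(a_{<n})\otimes R(a_{\geq n})$, we obtain
\begin{equation}\label{eq:rho}
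h^1_{|a|-2d}(\fa_n(a))=\rho_n(a).
\end{equation}
We have $Z_0=R/\fa_\infty$ and $Z_1=\fa_\infty$, so Lemma \ref{le:betti} gives the following.

\begin{coro}\label{co:first}
For all $d$ and $a$, we have $\beta_0(a)=\gamma_\infty(a)$ and $\beta_1(a)=\gamma_\infty(a)+\rho_\infty(a)-\gamma_2(a)$.
\end{coro}

The same argument applies to the sequence $x_2,\dots,x_{n-1}$. Write $H_i^{<n}$ for its Koszul homology with coefficients in $C_d$. Then $H_0^{<n}$ and $H_1^{<n}$ have graded dimensions $\gamma_n$ and $\gamma_n+\rho_n-\gamma_2$. Let $T_n$ be the kernel of $x_n$ on $H_1^{<n}$, with types shifted by $\ve_n$. The exact sequence
\begin{multline*}
0\to T_n(a)\to H_1^{<n}(a-\ve_n)\to H_1^{<n}(a)\to H_1^{<n+1}(a)\\
\to H_0^{<n}(a-\ve_n)\to H_0^{<n}(a)\to H_0^{<n+1}(a)\to0
\end{multline*}
shows that $\dim T_n(a)=\theta_n(a)$. Note that $T_2=0$, that $T_n(a)=0$ if $a_n=0$, and that $T_3$ is the common kernel of $x_2$ and $x_3$ on $C_d$, shifted by $\ve_2+\ve_3$.

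\subsection{A filtration of the Koszul cycles}

Let $F_\sigma\bK$ be the span of the $R\xi_J$ with $\Sigma J\leq\sigma$. We give $Z_j\subset\bK_{j-1}$ the induced filtration, which is $D$-stable. The next lemma is a standard initial module computation.

\begin{lem}\label{le:gr}
For $j\geq1$, we have $\gr_\sigma Z_j=\bigoplus\fa_{\min J}\,\xi_J$, where $J$ runs over the sets with $|J|=j-1$ and $\Sigma J=\sigma$.
\end{lem}
\begin{proof}
The space $Z_j$ is spanned by the $\partial(g\xi_I)$, with $g$ a monomial and $|I|=j$. Suppose that $g=x_ng'$ with $n<\min I$. Then $\partial\partial(g'\xi_n\xi_I)=0$ expresses $\partial(g\xi_I)$ through such elements with smaller $\Sigma I$. So it is enough to take those $g$ which are divisible by no $x_n$ with $n<\min I$.

For such a pair $(g,I)$, put $b=\min I$ and $J=I\setminus\{b\}$. Then $\partial(g\xi_I)$ equals $gx_b\xi_J$ plus terms of lower filtration. These leading terms are pairwise distinct, and they are exactly the monomials of the spaces $\fa_{\min J}\xi_J$.
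\end{proof}

By Lemma \ref{le:gr}, \eqref{eq:rho} and the six-term sequences,
\begin{equation}\label{eq:z}
z_j(a)\leq\sum_{|J|=j-1}\rho_{\min J}(a-\ve_J).
\end{equation}
This is an equality for $j=1$. In general, with $Z=Z_j(a)$ and $m=|a|-2d$, it is an equality provided that all the maps
$$\iota_\sigma\colon H^1_m(\gr_\sigma Z)\longrightarrow H^1_m(Z/F_{\sigma-1}Z)$$
are injective. The following proposition restricts how injectivity can fail.

\begin{prop}\label{pr:obs}
Let $j\geq2$. Suppose that $\iota_\sigma$ is not injective, and put $\tau=m-\sigma$. Then there are $b\in\supp a$ and $J\subset\supp a$, with $|J|=j-1$, $b<\min J$ and $\Sigma J>\sigma$, such that:
\begin{enumerate}
\item[(i)] $1\leq\tau\leq\delta_a(b)-2$;
\item[(ii)] $\delta_a(b')\leq\delta_a(b)-3$ for some $b'>b$ in $\supp a$;
\item[(iii)] $\fa_\infty(a')$ has a centre $c\leq b-3$, where $a'$ is the restriction of $a$ to $[b,\min J)$.
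\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{le:gr} and \eqref{eq:pieces}, $\gr_\sigma Z$ has a filtration whose quotients have the centres $\sigma+\delta_a(n)$, with $n\in\supp a$. By \eqref{eq:h}, such a quotient has $H^1_m=0$ unless $\delta_a(n)\geq\tau+2$. Since $H^1_m(\gr_\sigma Z)\neq0$, there is a least $b\in\supp a$ with $\delta_a(b)\geq\tau+2$.

Killing $x_n$ and $\xi_n$ for $n<b$ maps $\bK$ onto the Koszul complex of $x_b,x_{b+1},\dots$ over $R/\fa_b$. Let $Z'$ be the image of $Z$, with the filtration induced from this complex. The proof of Lemma \ref{le:gr} applies to $Z'$. It shows that $\gr Z'$ is the sum of the modules
$$M_J=\big((\fa_{\min J}/\fa_b)\,\xi_J\big)(a),\qquad|J|=j-1,\quad\min J>b.$$
The kernel of the surjection $\gr_\sigma Z\to\gr_\sigma Z'$ only involves the quotients with $n<b$. By the choice of $b$, this surjection induces an isomorphism on $H^1_m$. Hence $H^1_m(\gr_\sigma Z')\to H^1_m(Z'/F_{\sigma-1}Z')$ is not injective either. It follows that $H^0_m(Z'/F_\sigma Z')\neq0$. So $H^0_m(M_J)\neq0$ for some $J$ with $\Sigma J>\sigma$.

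We use this in two ways. First, $M_J$ is filtered with quotients of centres $\Sigma J+\delta_a(b')$, where $b'\in\supp a$ and $b\leq b'<\min J$. One of these centres is at most $m$, so
$$\delta_a(b')\leq m-\Sigma J\leq\tau-1\leq\delta_a(b)-3.$$
This proves (ii). Second, $M_J\cong(U\otimes\fa_\infty(a'))\langle\Sigma J-\ell(a_{<b})\rangle$ for an $\mathrm{SL}_2$-module $U$. So $\fa_\infty(a')$ has a centre
$$c\leq m-\Sigma J+\ell(a_{<b})\leq\tau-1+\ell(a_{<b})\leq b-3.$$
This proves (iii).

Finally, suppose that $\tau\leq0$. Then $b=\min\supp a$ and $\ell(a_{<b})=0$, so $c<0$. But Theorem \ref{th:jordan} shows that all centres are non-negative. This proves (i).
\end{proof}

\subsection{Shallow types}

\begin{thm}\label{th:shallow}
The inequality \eqref{eq:main} holds for all $d$, $a$ and $j\geq2$. It is an equality if and only if \eqref{eq:z} is an equality for $j$ and $j-1$. In particular, it is an equality when $a$ is shallow.
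\end{thm}
\begin{proof}
Insert \eqref{eq:z} for $j$ and $j-1$ in Lemma \ref{le:betti}. Write each set of cardinality $j-1$ as $\{n\}\cup J$ with $n<\min J$. The resulting upper bound for $\beta_j(a)$ is
$$\sum_{|J|=j-2}\Big(\rho_{\min J}(a-\ve_J)+\sum_{n<\min J}(\rho_n-\gamma_2)(a-\ve_J-\ve_n)\Big).$$
Since $\rho_2=0$, we have $\rho_{\min J}=\sum_{n<\min J}(\rho_{n+1}-\rho_n)$. So this bound is the right-hand side of \eqref{eq:main}. For a shallow type, conditions (i) and (ii) of Proposition \ref{pr:obs} cannot both hold, so all the maps $\iota_\sigma$ are injective.
\end{proof}

\begin{coro}\label{co:socle}
For $d\geq4$, the socle of the $A$-module $C_d$ is the common kernel of $e_1$ and $e_2$. Its dimension in type $a$ is $\theta_3(a+\ve_2+\ve_3)$.
\end{coro}
\begin{proof}
We may assume that $\supp a\subset[2,d-1]$. Put $a^+=a+\ve_2+\dots+\ve_{d-1}$. The socle in type $a$ is isomorphic to $H_{d-2}(A;C_d)(a^+)$, and $a^+$ is shallow. In \eqref{eq:main} for $a^+$ and $j=d-2$, the only term that can be non-zero has $J=[4,d-1]$ and $n=3$. So the socle has dimension $\theta_3(a+\ve_2+\ve_3)$. By the description of $T_3$, this is also the dimension of the common kernel of $e_1$ and $e_2$, which contains the socle.
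\end{proof}

\begin{prop}\label{pr:density}
The proportion of shallow types among those with $|a|=N$ tends to $1$.
\end{prop}
\begin{proof}
The number of these types is $p'(N)=p(N)-p(N-1)$, where $p$ is the partition function. By the Hardy--Ramanujan expansion \cite{HR}, $p'(N)\sim\kappa N^{-3/2}e^{2\lambda\sqrt N}$, where $\lambda=\pi/\sqrt6$ and $\kappa>0$. Put $M=\lfloor N^{2/5}\rfloor$ and $L=\sqrt N\log N/(3\lambda)$. Consider the conditions
$$\text{(1) } a_2\geq M,\qquad\text{(2) } a_2+\dots+a_M\geq L,\qquad\text{(3) } a_n\leq1\text{ for all }n\geq L.$$
The first two give $\delta_a(n)\leq2$ for $n\leq L$. The third makes $\delta_a$ non-decreasing on $[L,\infty)$. So together they imply that $a$ is shallow.

Condition (1) holds for a proportion $p'(N-2M)/p'(N)$ of the types, and this tends to $1$.

Condition (3) fails for at most $\sum_{n\geq L}p'(N-2n)$ types. For $n\leq N/4$ we have $p'(N-2n)/p'(N)=O(e^{-2\lambda n/\sqrt N})$, and the larger $n$ are negligible. The proportion is thus $O(N^{-1/6})$.

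For (2), let $y=e^{-\lambda/\sqrt N}$ and $k=30$. The number of types violating (2) is at most
$$\sum_ay^{|a|-N+k(a_2+\dots+a_M-L)}=y^{-kL}\cdot\prod_{n=2}^M\frac{1-y^n}{1-y^{n+k}}\cdot y^{-N}\prod_{n\geq2}\frac1{1-y^n},$$
where the sum is over all types. The first factor is $N^{k/3}$. The second telescopes and is $O(M^{-k})$. The third is at most $e^{2\lambda\sqrt N}$, by the standard bound $\prod_{n\geq1}(1-e^{-ns})^{-1}\leq e^{\pi^2/(6s)}$. The proportion is thus $O(N^{3/2-k/15})=O(N^{-1/2})$.
\end{proof}

\section{$\Tor$-groups: computations for small powers}\label{s:3}

\subsection{Powers up to eleven}

We first describe the sets $P$ that occur in the expansion defining $w_P(a)$. The elements $y_i=u_{[p,r]}u_i$ satisfy $[2]y_i=y_{i-1}+y_{i+1}$ for $p\leq i\leq r$. Solving this recurrence gives the rule
\begin{equation}\label{eq:rule}
u_{[p,r]}\,u_i=\frac{[r+1-i]}{[r-p+2]}\,u_{[p-1,r]}+\frac{[i-p+1]}{[r-p+2]}\,u_{[p,r+1]}\qquad(p\leq i\leq r).
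\end{equation}
Let $\Omega(a)=\bigcup_n[n,n+a_n-1]$. Multiply the factors $u_i$ one at a time, using \eqref{eq:rule}. We see that if $w_P(a)\neq0$, then $|P|=\ell(a)$, $P\supset\Omega(a)$, and every maximal interval of $P$ meets $\Omega(a)$.

\begin{lem}\label{le:size}
Let $b=\min\supp a$, and suppose that $\fa_\infty(a)$ has a centre at most $b-3$. Then $b\geq3$ and $|a|\geq6b+4$. If $|a|=6b+4$, then $a=3\ve_b+2\ve_{b+1}+\ve_{b+2}$.
\end{lem}
\begin{proof}
By Theorem \ref{th:jordan}, some $P\subset\bN$ with $w_P(a)\neq0$ has $\min P\leq b-3$. Thus $b\geq3$, and $P$ contains $b-3$, $b-2$ and $b-1$. Hence $\ell(a)\geq|\Omega(a)|+3$. In particular, $\supp a$ has at least two elements.

If $\supp a=\{b,n\}$, the two intervals forming $\Omega(a)$ share at least three points. Then $a_b\geq4$ and $a_n\geq3$, so $|a|\geq7b+3>6b+4$.

If $\supp a$ has at least three elements, then $\ell(a)\geq6$. When $\ell(a)\geq7$ we again have $|a|\geq7b+3$. When $\ell(a)=6$ we have $|\Omega(a)|=3$, so $a_b\leq3$. Then $|a|\geq6b+4$, with equality only for the stated type.
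\end{proof}

The extremal case is governed by one invariant. Let $\Delta\in R$ be the determinant of the $6\times6$ matrix of the map
$$(g_3,g_4,g_5)\longmapsto g_3f_3+g_4f_4+g_5f_5,$$
where $g_n$ is a binary form of degree $5-n$. It is an invariant of type $a^\circ=3\ve_3+2\ve_4+\ve_5$. It is non-zero, as one sees by taking $(f_3,f_4,f_5)=(X^3,Y^4,X^2Y^3)$. It lies in $\fa_\infty$, since the row of $X^5$ does.

\begin{lem}\label{le:Delta}
The space $H^0_0(\fa_\infty(a^\circ))$ is spanned by $\Delta$. Moreover, $Z_2(a^\circ+\ve_6)$ contains an element $\zeta=\Delta\xi_6-\sum_{n=3}^5\alpha_n\xi_n$ of weight $6$ with $D\zeta=0$.
\end{lem}
\begin{proof}
All centres are non-negative, so only the centre $0$ contributes to $H^0_0$. The only set $P$ contributing to the coefficient of $t^0$ in $E(a^\circ)$ is $[0,5]$, and its inner sum is $[6]!$. Multiplying $u_{[3,5]}$ successively by $u_5$, $u_4$ and $u_5$ by means of \eqref{eq:rule} gives
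$$w_{[0,5]}(a^\circ)=\frac1{[3]!\,[2]!}\cdot\frac1{[4]}\cdot\frac{[2]}{[5]}\cdot\frac1{[6]}=\frac1{[6]!}.$$
So the coefficient of $t^0$ is $1$, which proves the first claim.

By Cramer's rule, the product of $\Delta$ with any form of degree $5$ lies in the ideal $(f_3,f_4,f_5)$ of $R[X,Y]$. Hence so does $\Delta f_6$. By reductivity, $\Delta f_6=\sum_ng_nf_n$ with covariants $g_n$, which we may take homogeneous for the type. Let $\alpha_n$ be the leading coefficient of $g_n$. Then $D\zeta=0$ and $\partial\zeta=0$, and $\zeta\in Z_2$ because $\bK$ is exact in positive degrees.
\end{proof}

\begin{thm}\label{th:eleven}
For $d\leq11$, equality holds in \eqref{eq:main} for all $j\geq2$ and all types $a$.
\end{thm}
\begin{proof}
Suppose that some $\iota_\sigma$ is not injective, and take $b$, $J$, $\tau$ and $a'$ as in Proposition \ref{pr:obs}. By (iii), Lemma \ref{le:size} applies to $a'$. By (i), $\tau\leq b-2$. Therefore
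$$2d=|a|-m\geq|a'|+\Sigma J-m\geq|a'|+1-\tau\geq5b+7\geq22.$$
So $d=11$, and all these inequalities are equalities. This means that
$$b=3,\qquad a'=a^\circ,\qquad a=a^\circ+\ve_J,\qquad\min J\geq6,\qquad\Sigma J=\sigma+1=m.$$
The set $J$ is the unique subset of $\supp a$ of cardinality $j-1$ with the largest sum. Hence $Z/F_\sigma Z=\fa_\infty(a^\circ)\xi_J$. By Lemma \ref{le:Delta}, its $H^0_m$ is spanned by $\Delta\xi_J$. Since $\gr_\sigma Z\neq0$, some subset of cardinality $j-1$ has sum $\Sigma J-1$. This forces $\min J=6$.

Write $J=\{6\}\sqcup J'$, and $\zeta=\partial\eta$ with $\eta\in\bK_2(a^\circ+\ve_6)$. Then
$$\partial(\eta\,\xi_{J'})=\zeta\,\xi_{J'}+\eta\,\partial\xi_{J'}.$$
The last term has filtration at most $(5+6)+\Sigma J'-7=\sigma-1$. So the class of $\partial(\eta\,\xi_{J'})$ in $Z/F_{\sigma-1}Z$ is killed by $D$, and it lifts $\Delta\xi_J$. The connecting map $H^0_m(Z/F_\sigma Z)\to H^1_m(\gr_\sigma Z)$ is therefore zero. Hence $\iota_\sigma$ is injective, a contradiction.
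\end{proof}

\subsection{Twelfth exterior power}

\begin{prop}\label{pr:twelve}
For $d=12$, $j=2$ and $a=4\ve_3+3\ve_4+\ve_5$, the inequality \eqref{eq:main} is strict.
\end{prop}
\begin{proof}
Here $m=5$. By Roberts' theorem, an element of $H^0_5(Z_2(a))$ gives a relation $\sum_{n=3}^5g_nf_n=0$, with $g_n$ a covariant of order $5-n$. Since $\Delta\neq0$, there is no non-trivial such relation. So $h^0_5(Z_2(a))=0$.

On the other hand, the resultant of $f_3$ and $f_4$ is an invariant of type $4\ve_3+3\ve_4$, and it lies in $(x_3,x_4)$. Its product with $\xi_5$ is a non-zero element of $H^0_5(\gr Z_2(a))$. The difference $h^0_5-h^1_5$ is the same for a module and its associated graded. So \eqref{eq:z} is strict for $j=2$, and we conclude by Theorem \ref{th:shallow}.
\end{proof}

\subsection{Sixth exterior power}

\begin{prop}\label{pr:six}
The module $C_6$ has dimension $16$, and its Betti numbers over $\bQ[e_1,\dots,e_4]$ are $5,25,44,33,9$. Hence, for $j\geq1$,
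$$H_j(A;H^*_\st(\Lambda^6\tilde H_\bQ))\cong\bigoplus_{i=0}^6(\Lambda^{j+2-i}\cE_{\geq5})^{\oplus k_i},\qquad(k_0,\dots,k_6)=(5,25,49,58,53,33,9).$$
\end{prop}
\begin{proof}
We only need the types supported in $[2,5]$, which we write as partitions. By \eqref{eq:gamma} and the Clebsch--Gordan rule, the non-zero values of $\gamma_n$ are as follows.
\begin{center}\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|cccccccccccccc|c}
&5&32&42&43&322&54&53&332&432&52&422&522&3222&532&total\\\hline
$\gamma_2$&1&1&1&1&2&1&1&1&2&1&1&1&1&1&16\\
$\gamma_3$&1&1&1&1&1&1&1&1&1&&&&&&9\\
$\gamma_4$&1&1&1&1&1&1&&&&&&&&&6\\
$\gamma_5=\gamma_6$&1&1&1&1&1&&&&&&&&&&5
\end{tabular}
\end{center}

We claim that $\rho_n(a)=\sum_{b<n}\gamma_b(a-\ve_b)$ for these types. Otherwise the filtration of $\fa_n(a)$ by the $\fa_b(a)$ has a non-zero connecting map. Then there are $b<b'$ in $\supp a$ with $H^1_m((\fa_{b+1}/\fa_b)(a))\neq0$ and $H^0_m((\fa_{b'+1}/\fa_{b'})(a))\neq0$, where $m=|a|-12$. This gives
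$$\gamma_b(a-\ve_b)\neq0,\qquad\delta_a(b')\leq m\leq\delta_a(b)-2.$$
If $m<0$, then $\ell(a_{<b'})>b'$ and $|a|\leq11$, so $a=32222$ and $b'=3$. The quotient is then $V_4\langle-1\rangle$, whose $H^0_{-1}$ vanishes. If $m\geq0$, the table leaves only $a=5322$, $543$, $4332$ and $544$. For these types $\delta_a$ never drops by two along the support. This proves the claim.

Summing over types, we obtain $\dim T_3=9$, $\dim T_4=9+6=15$ and $\dim T_5=9+6+5=20$. Corollary \ref{co:first} gives the first two Betti numbers, $5$ and $9+6+5+5=25$. Theorem \ref{th:eleven} gives the others: $9+15+20=44$, $2\cdot9+15=33$ and $9$.

Since $\cE_{\geq5}$ acts trivially on $C_6$, the K\"unneth formula gives $H_*(A;C_6)$ by tensoring with $\Lambda^*\cE_{\geq5}$. Adding the contribution of $K_6$ from \eqref{eq:K} gives the last assertion.
\end{proof}

For $d=5$ the totals of $\gamma_2,\dots,\gamma_5$ are $12,6,5,4$. The same procedure yields the Betti numbers $4,15,17,6$, in agreement with \cite[\S4.4]{KS2}.

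\end{document}
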